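# Elliptic boundary problems in Hörmander spaces and Stein's weighted problem in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which Hörmander spaces of generalized smoothness carry the theory of elliptic boundary-value problems. For Hilbert spaces whose weight varies slowly on the scale $|\xi|^{1/2}$, we give a necessary and sufficient condition, with no isotropy assumption. The exponent $1/2$ is sharp on every domain. For $p\ne2$ the theory fails in every Hörmander space $B_{p,k}$. For rougher weights the question leads to Stein's problem on weighted Bochner–Riesz estimates. We prove that planar Bochner–Riesz means of every positive order are bounded on $L^2(w)$ whenever $w$ satisfies the $A_2$ condition on all rectangles, and that they are controlled by an iterate of the maximal function over rectangles. Planar elliptic theory follows for these weights, with an arbitrarily small loss.

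## 1. Introduction

### 1.1. The question

Let $n\ge2$, and let $\Omega\subset\mathbb R^n$ be a bounded $C^\infty$ domain with boundary $\Gamma$. A continuous function $\varphi>0$ on $\mathbb R^n$ is a *weight of type* $\rho\in[0,1)$ if
$$\varphi(\xi+\eta)\le C\big(1+|\eta|\langle\xi\rangle^{-\rho}\big)^N\varphi(\xi).$$
Type $0$ is Hörmander's class of temperate weights. Each class contains $\langle\xi\rangle$ and is closed under products and real powers. We write $\mathcal F_p^{s,\varphi}$ for Hörmander's space with norm $\|\langle\xi\rangle^s\varphi\,\hat u\|_{L^p}$, and put $H^{s,\varphi}=\mathcal F_2^{s,\varphi}$. Spaces on $\Omega$ carry the quotient norm.

Interior elliptic regularity holds in all these spaces [H]. The theory up to the boundary is known for $p=2$ and *radial* weights that vary slowly [MM] or O-regularly [AK]; see the survey [MMC]. Anop and Murach [AM] treat slowly varying radial weights in $L_p$-Sobolev spaces, which differ from $\mathcal F_p^{s,\varphi}$ when $p\ne2$. These proofs interpolate between Sobolev spaces, a method that does not reach anisotropic weights. To my knowledge, no criterion was known for deciding which weights are admissible.

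### 1.2. The criterion

An *elliptic problem* $\mathcal A=(A,B_1,\dots,B_q)$ consists of a properly elliptic differential operator of order $2q$ and boundary differential operators of orders $m_j\le m$ satisfying the Lopatinskii condition. All coefficients are smooth. Classically, there are finite-dimensional spaces $\mathcal N,\mathcal M$ of smooth functions such that, in all Sobolev spaces of high order, $\mathcal A$ has kernel $\mathcal N$ and closed range with complement $\mathcal M$ (see [AM, Theorem 3.1]). Let $\pi$ be the projection onto $\mathcal M$ along the range.

Write $\|\cdot\|_s$ and $\|\cdot\|_{s,\Omega}$ for the norms of $H^{s,\varphi}$ and $H^{s,\varphi}(\Omega)$. The trace space $T^{s}$ is the completion of $C^\infty(\Gamma)$ under $\inf\{\|v\|_s:v\in C_c^\infty,\ v|_\Gamma=g\}$. We call $\mathcal A$ *well posed in* $H^{s,\varphi}$ if
$$\mathcal A:H^{s,\varphi}(\Omega)\to Y^s:=H^{s-2q,\varphi}(\Omega)\times\prod_jT^{s-m_j}$$
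has kernel $\mathcal N$ and closed range with complement $\mathcal M$. Any such theory, whatever its boundary spaces, contains the estimate
$$\|u\|_{\mathcal F_p^{s,\varphi}(\Omega)}\le C\|\Delta u\|_{\mathcal F_p^{s-2,\varphi}(\Omega)}\qquad(u\in C^\infty(\overline\Omega),\ u|_\Gamma=0).\tag{D}$$

For a line $\ell\subset\mathbb R^n$ put
$$a_\ell=\min_\ell\langle\xi\rangle,\qquad dP_\ell=\frac{a_\ell\,|d\xi|}{\pi\langle\xi\rangle^2},\qquad G(\ell)=\exp\int_\ell\log\varphi\,dP_\ell .$$
Here $P_\ell$ is a probability measure. Consider the condition
$$\int_\ell\langle\xi\rangle^{-2s}\varphi^{-2}\,|d\xi|\le C\,a_\ell^{1-2s}\,G(\ell)^{-2}\quad\text{for all lines }\ell.\tag{S$_s$}$$
It says that the arithmetic mean of $(\langle\xi\rangle/a_\ell)^{2-2s}\varphi^{-2}$ with respect to $P_\ell$ is at most a constant times its geometric mean. It becomes weaker as $s$ grows. Let $s(\varphi)\le\infty$ be the infimum of those $s$ for which it holds.

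**Theorem 1.** *For a weight $\varphi$ of type $1/2$ the following are equivalent.*

1. *(D) holds with $p=2$ for some $s$ and some $\Omega$.*
2. *$s(\varphi)<\infty$.*
3. *Every elliptic problem on every $\Omega$ is well posed in $H^{s,\varphi}$ for all large $s$.*

*In (3) one may take any $s>m+s(\varphi)$.*

A radial O-regular weight with lower Matuszewska index $\sigma_0$ has $s(\varphi)=1/2-\sigma_0$, so the known Hilbert-space range is recovered. The anisotropic weight $(\langle\xi\rangle^{1/2}+|\xi_1|)^\alpha$ is admissible exactly when $\alpha<1/2$.

**Theorem 2.** *For every $\Omega$ there is a weight, of type $\rho$ for all $\rho<1/2$, such that $s(\varphi)\le1/2$ but (D) with $p=2$ fails for every $s$.*

**Theorem 3.** *If $1\le p\le\infty$ and $p\ne2$, then (D) fails for every $\Omega$, every $s$ and every weight of type $0$.*

The case $p=1$, $\varphi=1$ is that of the spectral Barron spaces.

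### 1.3. Rough weights and Stein's problem

For a measurable $w>0$ on $\mathbb R^2$, let $w_P$ be its average over $P$, and put
$$[w]=\sup_P\,w_P\,(w^{-1})_P ,$$
the supremum being over all parallelograms. Using all rectangles gives an equivalent quantity. The condition $[w]<\infty$ means that the half-plane Fourier multipliers are uniformly bounded on $L^2(w)$.

Stein [St] raised the problem of weighted $L^2$ estimates for the disc multiplier and the Bochner–Riesz means $S^\delta=(1-|D|^2)_+^\delta$, and of controlling them by Kakeya-type maximal functions. The positive results I know concern radial weights [An, CRS, DMOS], weights with reverse Hölder conditions depending on $\delta$ [BBL], or other controlling operators [CS]. The extension-operator form of Stein's conjecture is false [Ca], even up to $R^\varepsilon$ [C+]. A positive result for semialgebraic indicator weights is in [HWZ].

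**Theorem 4.** *Let $n=2$ and $\delta>0$.*

*(a) $S^\delta$ is bounded on $L^2(w)$ whenever $[w]<\infty$, with norm at most $C_\delta[w]^{C_\delta}$.*

*(b) Let $\mathfrak M$ be the maximal operator over all rectangles. There is $k=k(\delta)$ such that for every $u\ge0$,*
$$\int|S^\delta f|^2u\le C_\delta\int|f|^2\,\mathfrak M^ku .$$

**Theorem 5.** *Let $n=2$, and let $\varphi$ be of type $0$ with $[\varphi^2]<\infty$. For every elliptic problem, all large $s$ and every $\varepsilon>0$, each smooth $F$ can be written as*
$$F=\mathcal Au+\pi F,\qquad u\in C^\infty(\overline\Omega),\qquad \|u\|_{s-\varepsilon,\Omega}+|\pi F|\le C\|F\|_{Y^s}.\tag{1}$$

I do not settle Theorem 4 for $\delta=0$, for $k=1$ or for $n\ge3$. Nor do I claim that the threshold in Theorem 1 is optimal for every weight.

**Notation.** We put $d=n-1$, $\hat u(\xi)=\int ue^{-ix\cdot\xi}dx$ and $\check u(\xi)=\hat u(-\xi)$. Sums over $\lambda,\Lambda$ run over $1,2,4,\dots$. We write $v=\sum v_\Lambda$ for a Littlewood–Paley decomposition with spectra in $\{\Lambda/2\le\langle\xi\rangle\le2\Lambda\}$.

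## 2. Reduction to a boundary layer estimate

Let $\varphi$ be of type $0$. We use two elementary facts.

**(F1)** We have $H^{s+N}\subset H^{s,\varphi}\subset H^{s-N}$. Translations are isometries, and multiplication by $e^{ix\cdot\theta}$ has norm $O(\langle\theta\rangle^{N+|s|})$. By Fourier inversion in $x$, an operator whose symbol lies in $S^r_{1,0}$ and has compact support in $x$ maps $H^{s,\varphi}$ to $H^{s-r,\varphi}$.

**(F2)** For $u\in C^\infty(\overline\Omega)$, the norm $\|u\|_{s,\Omega}$ can be computed using extensions in $C_c^\infty$. Indeed, an element of $H^{s,\varphi}$ that vanishes in $\Omega$ is a limit of test functions that vanish in $\Omega$: localize, translate outward and mollify.

In particular, $\mathcal A:H^{s,\varphi}(\Omega)\to Y^s$ is bounded.

Our conditions on $\varphi$ are invariant under rotations. We may therefore work in charts where $\Omega=\{t>0\}$, with $t=x_n-b(x')$ and $b\in C_c^\infty(\mathbb R^d)$. Put $\gamma v(x')=v(x',b(x'))$. For $a\in S^r_{1,0}$ and $\operatorname{Im}z>0$ define
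$$K_{a,z}g=(2\pi)^{-d}\int e^{ix'\cdot\eta+iz\langle\eta\rangle t}a(x',\eta)\hat g(\eta)\,d\eta\qquad(t\ge0).$$
The layer estimate is
$$\|c\,K_{a,z}\gamma v\|_{s-r-\varepsilon,\Omega}\lesssim\|v\|_s\qquad(v\in C_c^\infty).\tag{L}$$
Here $c$ is a test function supported in the chart. The estimate must be uniform for $a$ in bounded sets and $z$ in compact sets.

**Proposition 6.** *Let $0\le\varepsilon<1$, and suppose that (L) holds for all $r$ and all $s>s_0$. Then (1) holds for $s>m+s_0$. If $\varepsilon=0$, then $\mathcal A$ is well posed for these $s$.*

*Proof.* We first find, for smooth $F=(f,g)$, a smooth $u$ with
$$\|u\|_{s-\varepsilon,\Omega}+\|F-\mathcal Au\|_{Y^{s+1-\varepsilon}}\lesssim\|F\|_{Y^s}.\tag{2}$$
Apply an interior parametrix of $A$ to a nearly optimal smooth extension of $f$. By (F1) this reduces us to $f=0$. By a partition of unity we may assume $g_j=\gamma v_j$, where $v_j$ is supported in one chart and $\|v_j\|_{s-m_j}\lesssim\|F\|_{Y^s}$.

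Use the coordinates $(x',t)$, and let a superscript $0$ denote principal parts at $t=0$. The problem
$$A^0(x',\eta,D_t)k_j=0,\qquad B_i^0(x',\eta,D_t)k_j|_{t=0}=\delta_{ij}$$
has a decaying solution $k_j=\oint e^{it\tau}R_j(x',\eta,\tau)\,d\tau$. Here $R_j$ is rational in $\tau$, has its poles at the roots of $A^0$ in the upper half-plane, and is homogeneous of degree $-m_j-1$ [ADN, §1].

Cut off small $\eta$ and substitute $\tau=z\langle\eta\rangle$. Then $k_j=\oint a_j(x',\eta,z)e^{iz\langle\eta\rangle t}dz$ over a fixed contour in the upper half-plane, with $a_j$ bounded in $S^{-m_j}_{1,0}$. Put
$$u=c\sum_j\oint K_{a_j,z}g_j\,dz,$$
where $c=1$ near the supports of the $v_j$.

Differentiating $K_{a,z}g$ raises the order by at most one. Multiplying by $t$ lowers it by one, by Cauchy's formula and the identity $tK_{a,z}=-i\partial_zK_{a/\langle\eta\rangle,z}$. The principal terms cancel by the choice of $k_j$. Hence $Au$ is a superposition of terms $c'K_{a,z}g_j$ of order $2q-m_j-1$. Likewise, $B_iu-g_i$ is the trace of such terms of order $m_i-m_j-1$. Now (L) and (F2) give (2).

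Iterate (2) until, by (F1), the remainder is bounded in a Sobolev space of high order. The classical theory then gives (1).

Let $\varepsilon=0$. By (1) and density, $\pi$ extends to a bounded projection on $Y^s$. Moreover, $\mathcal A$ is bounded below modulo $\mathcal N$, and its range is dense in $\ker\pi$. This is well-posedness. ∎

We simplify (L) once more. By Fourier inversion in $x'$ we may assume $a=a(\eta)$. Split $a$ dyadically, and on the $\lambda$-th piece use
$$e^{iz\langle\eta\rangle t}=\frac1{2\pi i}\oint\frac{e^{i\zeta\lambda t}\,d\zeta}{\zeta-z\langle\eta\rangle/\lambda}.$$
It then suffices to prove (L) with $K_{a,z}\gamma v$ replaced by
$$\sum_\lambda\lambda^re^{i\zeta\lambda t}\,a_\lambda(D')\gamma v .\tag{3}$$
Here $\zeta$ lies in a compact subset of the upper half-plane, $a_\lambda$ is supported in $\{\lambda/2\le\langle\eta\rangle\le2\lambda\}$, and $|\partial^\alpha a_\lambda|\lesssim\lambda^{-|\alpha|}$.

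## 3. Theorem 1: sufficiency

### 3.1. Means on a line

Suppose $\int V\,dP\le C\exp\int\log V\,dP$ for a probability measure $P$. If we normalize $\int V\,dP=1$, then $\int|\log V|\,dP\le2+\log C$. This gives:

**(J)** For every probability measure $P'$ comparable to $P$, the arithmetic and geometric means of $V$ with respect to $P$ and $P'$ are all comparable.

The next lemma is Szegő's classical construction. Let $P_z$ be harmonic measure for the upper half-plane at $z$.

**Lemma 7.** *Let $\omega>0$ be continuous on $\mathbb R$, with $\omega^{\pm1}$ of polynomial growth. Let $z=\zeta\lambda$ with $\zeta$ as in (3), and put $G_z=\exp\int\log\omega\,dP_z$. There are smooth $h,k\in L^2(\mathbb R)$ with*
$$h(t)=e^{izt}\ \ (t\ge0),\qquad k(t)=0\ \ (t\le0),\qquad\int ke^{izt}dt=1,$$
*such that for every $M$,*
$$\int|\hat h|^2\omega^2\langle\tau/\lambda\rangle^Md\tau\le C_M\frac{G_z^2}\lambda,\qquad\int|\check k|^2\omega^{-2}\langle\tau/\lambda\rangle^Md\tau\le C_M\frac\lambda{G_z^2}.$$

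*Proof.* Let $O_\pm$ be the outer functions with boundary modulus $\omega(\tau)\exp(\pm|\tau/\lambda|^{1/2})$. Then $1/O_+$ and $O_-$ are bounded, and $|O_\pm(z)|\approx G_z$. Put
$$\hat h(\tau)=\frac{O_+(z)}{i(\tau-z)O_+(\tau)},\qquad\check k(\tau)=\frac{(z-\bar z)O_-(\tau)}{(\tau-\bar z)O_-(z)}.$$
Both $\hat h-1/(i(\tau-z))$ and $\check k$ belong to the Hardy space $H^2$, and $\check k(z)=1$. The Paley–Wiener theorem gives the three identities. The bounds follow from $\int|\tau-z|^{-2}d\tau\approx1/\lambda$. ∎

### 3.2. Wave packets

We use the wave packet transform of Córdoba and Fefferman [CF]. In this section $x,x'\in\mathbb R^d$. Fix $\psi\in\mathcal S(\mathbb R^d)$ with spectrum in $\{|\eta|\le1/4\}$ and $\|\psi\|_2=(2\pi)^{-d/2}$. Put
$$\psi_{x,\eta}(y)=\lambda^{d/4}\psi(\lambda^{1/2}(y-x))e^{i\eta\cdot(y-x)},\qquad W_\lambda g(x,\eta)=\langle g,\psi_{x,\eta}\rangle.$$
Then $W_\lambda^*W_\lambda=I$. The two marginals of $|W_\lambda g|^2$ are averages of $|g|^2$ at scale $\lambda^{-1/2}$ and of $|\hat g|^2$ at scale $\lambda^{1/2}$.

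Call $\omega>0$ *$\lambda$-moderate* if $\omega(\eta)\le(1+\lambda^{-1/2}|\eta-\eta'|)^N\omega(\eta')$ for all $\eta,\eta'$.

**Lemma 8.** *(i) Let $\omega$ be $\lambda$-moderate, and put $\omega_\tau(x,\eta)=\omega(\eta-\tau\nabla b(x))$. Then, for some $N'$,*
$$\|\omega_\tau W_\lambda(e^{i\tau b}g)\|_2\lesssim\langle\tau/\lambda\rangle^{N'}\|\omega(D)g\|_2,$$
$$\|\omega(D)(e^{-i\tau b}W_\lambda^*F)\|_2\lesssim\langle\tau/\lambda\rangle^{N'}\|\omega_\tau F\|_2 .$$

*(ii) Let $\lambda\le L$, and suppose that for all pairs of points*
$$0\le\omega_1(x,\eta)\le(1+\lambda^{1/2}|x-x'|+L^{-1/2}|\eta-\eta'|)^N\omega_2(x',\eta').$$
*Then $\|\omega_1W_\lambda g\|_2\lesssim\|\omega_2W_Lg\|_2$, uniformly in $\lambda$ and $L$.*

*Proof.* (i) For $\tau=0$ the first bound follows from the frequency marginal. By Taylor's formula, $e^{-i\tau b}\psi_{x,\eta}$ is a packet centred at $(x,\eta-\tau\nabla b(x))$ whose profile has Schwartz seminorms polynomially bounded in $\tau/\lambda$. So the kernel of $W_\lambda e^{i\tau b}W_\lambda^*$ is at most
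$$C_M\langle\tau/\lambda\rangle^{C_M}\big(1+\lambda^{1/2}|x-x'|+\lambda^{-1/2}|\eta-\tau\nabla b(x)-\eta'|\big)^{-M}.$$
Schur's test gives the first bound. The second is the adjoint of the first, applied to $1/\omega$.

(ii) Tile phase space by cells of side $\lambda^{-1/2}$ in $x$ and $L^{1/2}$ in $\eta$. The block of $W_\lambda W_L^*$ between two cells vanishes unless their frequencies are $O(L^{1/2})$ apart.

Suppose their positions are $r\lambda^{-1/2}$ apart, with $r\ge1$. Insert $1_S+1_{S^c}$ between the two factors, where $S$ is the set of points nearer to the first cell. By the spatial marginal, each of the two terms has a factor of norm $O(r^{-M})$. Apply Schur's test to the blocks. ∎

### 3.3. Proof of (L) with $\varepsilon=0$

Let $\varphi$ be of type $1/2$, let $s>s(\varphi)$, and put $\mu=\langle\xi\rangle^s\varphi$. Let $\ell(x,\eta)$ be the line
$$\tau\mapsto\xi(x,\eta,\tau)=(\eta-\tau\nabla b(x),\tau),$$
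and write $G(x,\eta)=G(\ell(x,\eta))$.

Let $\eta\in\Sigma_\lambda:=\{\lambda/4\le\langle\eta\rangle\le4\lambda\}$. On $\ell(x,\eta)$ we have $\langle\xi\rangle\approx\lambda+|\tau|$. By (J), $G(x,\eta)$ is comparable to the geometric mean of $\varphi(\xi(x,\eta,\tau))$ with respect to $P_{\zeta\lambda}$. Replacing $x$ by $x'$ moves $\xi$ by $O(|\tau||x-x'|)$. Hence
$$G(x,\eta)\lesssim(1+\lambda^{1/2}|x-x'|)^NG(x',\eta).\tag{4}$$

For a small $c_0>0$ and a large $N$ put
$$\mu_\lambda(\xi)=\inf_{\langle\theta\rangle\ge c_0\lambda}\mu(\theta)\big(1+\lambda^{-1/2}|\xi-\theta|\big)^N.$$
This function is $\lambda$-moderate. It satisfies $\mu\lesssim\mu_\lambda$ everywhere, and $\mu_\lambda\le\mu$ where $\langle\xi\rangle\ge c_0\lambda$. Finally put
$$[g]_\lambda=\lambda^{-1/2}\|1_{\Sigma_\lambda}G\,W_\lambda g\|_2 .$$

**Traces.** We claim that
$$[\gamma v_\Lambda]_\lambda\lesssim\lambda^{-s}\|v_\Lambda\|_s.\tag{5}$$
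Let $L=\max(\lambda,\Lambda)$. Take $\omega=\mu_\Lambda$ if $\Lambda\ge\lambda$, and $\omega=1/(1/\mu)_\lambda$ otherwise. In both cases $\omega$ is $L$-moderate, $\omega\lesssim\mu$ on the spectrum of $v_\Lambda$, and $\omega\gtrsim\mu$ on the lines $\ell(x,\eta)$ with $\eta\in\Sigma_\lambda$.

Let $v^\tau$ be the Fourier transform of $v_\Lambda$ in $x_n$, so that $2\pi\gamma v_\Lambda=\int_{|\tau|\le2\Lambda}e^{i\tau b}v^\tau d\tau$. Put
$$X(x,\eta)=\int_{|\tau|\le2\Lambda}\omega(\xi(x,\eta,\tau))^{-2}d\tau.$$
Cauchy–Schwarz in $\tau$ and Lemma 8(i) give $\|X^{-1/2}W_L\gamma v_\Lambda\|_2\lesssim\|v_\Lambda\|_s$.

For $\eta\in\Sigma_\lambda$, condition (S$_s$) gives $X(x',\eta)\lesssim\lambda^{1-2s}G(x',\eta)^{-2}$. Also, $X$ is $L$-moderate in $\eta$. By (4), Lemma 8(ii) applies with $\omega_1=\lambda^{s-1/2}1_{\Sigma_\lambda}G$ and $\omega_2=CX^{-1/2}$. This proves (5).

Use (5) with $s\pm\kappa$ for a small $\kappa>0$. This gains a factor $\min(\lambda/\Lambda,\Lambda/\lambda)^\kappa$, and so
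$$\sum_\lambda\lambda^{2s}[\gamma v]_\lambda^2\lesssim\|v\|_s^2.\tag{6}$$
Since $W_\lambda$ commutes with translations, (4) also gives $[a_\lambda(D')g]_\lambda\lesssim[g]_\lambda$.

**Extension.** Let $g_\lambda=a_\lambda(D')\gamma v$. Then $W_\lambda g_\lambda$ is supported where $\eta\in\Sigma_\lambda$. Let $h_{x,\eta}$ be given by Lemma 7 for $\omega(\tau)=\varphi(\xi(x,\eta,\tau))$. Put
$$u_\lambda=W_\lambda^*\big(h_{x,\eta}(t)\,W_\lambda g_\lambda\big).$$
For $t\ge0$ this equals $e^{i\zeta\lambda t}g_\lambda$. Its Fourier transform in $x_n$ is $e^{-i\tau b}W_\lambda^*(\hat h_{x,\eta}(\tau)W_\lambda g_\lambda)$.

Apply Lemma 8(i) with the weight $(\langle\xi\rangle^\sigma\varphi)_\lambda(\cdot,\tau)$, and integrate in $\tau$ by Lemma 7. For every real $\sigma$ we obtain
$$\|u_\lambda\|_\sigma\lesssim\lambda^\sigma[g_\lambda]_\lambda.$$
The cases $\sigma=s-r\pm1$ show that the $u_\lambda$ are almost orthogonal in $H^{s-r,\varphi}$. Thus
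$$\Big\|\sum\lambda^ru_\lambda\Big\|_{s-r}^2\lesssim\sum\lambda^{2s}[g_\lambda]_\lambda^2\lesssim\|v\|_s^2.$$
This bounds (3). Proposition 6 now gives the implication (2)⇒(3) of Theorem 1, in the stated range. ∎

The two estimates also identify the trace space. In a chart, $\|g\|_{T^s}^2\approx\sum\lambda^{2s}[g]_\lambda^2$. So $T^s$ is a space of distributions. For radial O-regular $\varphi$ it is the usual space $H^{s-1/2,\varphi}(\Gamma)$.

## 4. Theorem 1: necessity

The implication (3)⇒(1) is clear. Assume (D) with $p=2$, and put $\mu=\langle\xi\rangle^s\varphi$. If smooth functions $u$ and $v$ agree on $\Gamma$, then
$$\|u\|_{s,\Omega}\lesssim\|\Delta u\|_{s-2,\Omega}+\|v\|_s.\tag{7}$$

Let $\ell$ be a line at a large distance $\lambda$ from the origin. Rotate so that $\ell=\{(\eta,\tau):\tau\in\mathbb R\}$ with $|\eta|=\lambda$. Centre a chart at a point of $\overline\Omega$ where $x_n$ is minimal. Then $b(0)=0$ and $\nabla b(0)=0$. The size of the chart and the bounds on $b$ do not depend on $\ell$.

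For $\psi$ in a bounded subset of $C_c^\infty$, put $\psi^\lambda=\lambda^{d/4}\psi(\lambda^{1/2}x')e^{i\eta\cdot x'}$. The Fourier transform of $\psi^\lambda h(t)$ at $(\xi',\tau)$ is at most
$$C_M\lambda^{-d/4}|\hat h(\tau)|\,\langle\tau/\lambda\rangle^M\langle\lambda^{-1/2}(\xi'-\eta)\rangle^{-M}.$$
So for each weight $\nu$ of type $1/2$ there is an $M$ with
$$\|\nu(D)(\psi^\lambda h(t))\|_2^2\lesssim\int|\hat h(\tau)|^2\nu(\eta,\tau)^2\langle\tau/\lambda\rangle^{2M}d\tau.\tag{8}$$

Take $\|\psi\|_2=1$, and let $\chi(t)$ be a cutoff to the chart that equals $1$ near $0$. Put $u=\chi\psi^\lambda e^{-\lambda t}$. Let $h$, $k$ and $G_0=G_{i\lambda}$ come from Lemma 7 with $\omega=\mu(\eta,\cdot)$. The quantities $G_0^{\pm1}$ and $\|k\|_2$ grow at most polynomially in $\lambda$. We estimate the three terms of (7).

* Since $\nabla b=O(\lambda^{-1/2})$ on the support of $u$, we have $\Delta u=\lambda^{3/2}\chi\tilde\psi^\lambda e^{-\lambda t}+O(\lambda^{-\infty})$ in $\Omega$, with $\tilde\psi$ bounded in $C_c^\infty$. Extend $e^{-\lambda t}$ by $h$. Then (8) gives $\|\Delta u\|_{s-2,\Omega}\lesssim\lambda^{-1}G_0$.
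* The function $f=\chi\psi^\lambda\overline{k(t)}$ is supported in $\overline\Omega$, and $\int_\Omega u\bar f=1+o(1)$. By (8), $\|\mu^{-1}(D)f\|_2\lesssim\lambda^{1/2}/G_0$. By (F2), $\|u\|_{s,\Omega}\gtrsim\lambda^{-1/2}G_0$.
* Take $v=\chi\psi^\lambda h_0(t)$ with $h_0\in\mathcal S$ and $h_0(0)=1$. Optimizing (8) over $h_0$ gives $\inf\|v\|_s^2\lesssim1/I$, where $I=\int\mu(\eta,\tau)^{-2}\langle\tau/\lambda\rangle^{-2M}d\tau$.

For large $\lambda$, (7) therefore gives $I\lesssim\lambda G_0^{-2}$. By (J) this is (S$_{s+M}$) for $\ell$. For lines at bounded distance from the origin, the condition is trivial once $M$ is large. Hence $s(\varphi)<\infty$. ∎

## 5. Proofs of Theorems 2 and 3

### 5.1. A Schrödinger equation at the boundary

Put $\mu=\langle\xi\rangle^s\varphi$, and let $\mathcal Hv$ be the harmonic function in $\Omega$ that equals $v$ on $\Gamma$. If (D) holds, then $\|\mathcal Hv\|_{\mathcal F_p^{s,\varphi}(\Omega)}\lesssim\|\mu\hat v\|_p$ for $v\in\mathcal S$. By duality, for $f\in C_c^\infty(\Omega)$,
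$$\|\mu^{-1}\mathcal Bf\|_{p'}\lesssim\|\mu^{-1}\check f\|_{p'},\qquad\mathcal Bf(\xi):=\int_\Omega f\,\mathcal H(e^{ix\cdot\xi})\,dx.\tag{9}$$

Choose a chart with $b(0)=0$ and $\nabla b(0)=0$, in which the quadratic part $Q$ of $b$ is definite. Every boundary point near a point farthest from the origin has such a chart. For $g\in C_c^\infty(\mathbb R^d)$, $h\in C_c^\infty(0,\infty)$ and $\zeta\in\mathbb R^n$ with $|\zeta|\lesssim R$, put
$$f=R^{(n+1)/2}e^{-i\zeta\cdot x}g(R^{1/2}x')h(Rt),\qquad U(y,\sigma)=\int g(x')e^{i(x'\cdot y+\sigma Q(x'))}dx'.$$
Write $\xi=\zeta+(R^{1/2}y,R\sigma)$. As $R\to\infty$,
$$\check f(\xi)\to U(y,\sigma)\check h(\sigma),\qquad\mathcal Bf(\xi)=U(y,\sigma)\,\check h\Big(\frac{-\zeta_n+i|\zeta'|}R\Big)+o(1).\tag{10}$$
Both statements hold uniformly in $\zeta$ and locally uniformly in $(y,\sigma)$. Moreover, $|\check f(\xi)|\le C_M\langle(y,\sigma)\rangle^{-M}$.

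The claims about $\check f$ follow from $Rb(R^{-1/2}x')\to Q(x')$ and integration by parts. The claim about $\mathcal Bf$ follows from
$$\mathcal H(e^{ix\cdot\xi})=e^{i(x'\cdot\xi'+b(x')\xi_n)-t|\xi'|}+o(1)\quad\text{on }\operatorname{supp}f,\qquad|\xi|\lesssim R.$$
To see this, dilate by $R$ about $(x',b(x'))$. The dilated harmonic functions are bounded by $1$ and have uniformly Lipschitz boundary values, so they are equicontinuous up to the boundary. Every limit is a bounded harmonic function in a half-space with plane-wave boundary values, and such a function is unique.

**Lemma 9.** *Let $J$ be an interval, $\mathcal K$ a compact subset of the upper half-plane, and $\varepsilon,M>0$. There is $h\in C_c^\infty(0,\infty)$ with $|\check h|\ge1$ on $\mathcal K$ and $|\check h(\sigma)|\le\varepsilon\langle\sigma\rangle^{-M}$ on $\mathbb R\setminus J$.*

*Proof.* Take $h_0\in C_c^\infty(0,\infty)$ with $\check h_0\ne0$ on $\mathcal K$. Let $O$ be an outer function such that $\log|O|$ is a nonzero, nonnegative smooth bump in $J$. Then $|O|>1$ on $\mathcal K$. Put $\check h=\varepsilon'\check h_0O^j$, with $\varepsilon'$ small and then $j$ large. This $h$ is a Schwartz function supported in $(0,\infty)$. Truncate it. ∎

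### 5.2. Proof of Theorem 3

Assume (D). We first average away the weight. Put $V(E)=\|\mu^{-1}\|_{L^{p'}(E)}$ and $S_R=\{R\le\langle\xi\rangle\le2R\}$. Both $V(S_R)^{\pm1}$ grow at most polynomially. Hence there are $M_0$ and arbitrarily large dyadic $R$ such that
$$V(S_{R'})\le\max(R/R',R'/R)^{M_0}V(S_R)\quad\text{for all dyadic }R'.$$
To find them, maximize $V(S_R)\max(R/R_0,R_0/R)^{-M_0}$ and let $R_0\to\infty$.

Fix two charts as in §5.1 with nonparallel normals, and a small $\delta>0$. Along a subsequence there is a fixed $\zeta_0$, with $|\zeta_0|\approx1$, such that the ball $Z=B(R\zeta_0,\delta R)$ satisfies $V(\frac12Z)\gtrsim V(S_R)$. In one of the two charts, $|\zeta_0'|\ge4\delta$. Then $(-\zeta_n+i|\zeta'|)/R$ stays in a compact subset $\mathcal K$ of the upper half-plane for $\zeta\in Z$.

Choose $h$ by Lemma 9, and take the $L^{p'}(Z,d\zeta)$ norm of (9). By Fubini, the weight is replaced by $V(Z+(R^{1/2}y,R\sigma))$. This quantity is

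* $\gtrsim V(S_R)$ if $|\sigma|\le\delta/4$ and $y$ is bounded;
* $\lesssim\langle\sigma\rangle^{M_0}V(S_R)$ if $|y|\le\delta R^{1/2}$.

Larger $y$ are negligible by the decay of $\check f$. Let $R\to\infty$ and use (10). With $\Phi(\sigma)=\|U(\cdot,\sigma)\|_{p'}$, we obtain
$$\|\Phi\|_{L^{p'}(I)}\le C_{I,J,\varepsilon}\|\Phi\|_{L^{p'}(J)}+\varepsilon\|\langle\sigma\rangle^{-d-3}\Phi\|_{p'}\tag{11}$$
for $I=[-\delta/4,\delta/4]$, every interval $J$, every $\varepsilon>0$ and every $g$. Dilating $g$ dilates $\sigma$, so (11) holds for every bounded $I$.

Suppose $p'=\infty$. Take $g=\Lambda^{-d}\psi(x'/\Lambda)$ with $\psi\ge0$ and $\int\psi=1$. Then $\Phi\le\Phi(0)=1$, while $\Phi\to0$ uniformly on $[1,2]$ as $\Lambda\to\infty$. This contradicts (11).

For $p'<\infty$ we follow Fefferman [F]. Let $e$ be a unit eigenvector of $Q$, and let $l(\sigma)$ be an affine function. For suitable constants $c_1,c_2$, the function
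$$g_l=\Lambda^d\psi(\Lambda(x'-\Lambda c_1e))\,e^{-i\Lambda c_2e\cdot x'}$$
gives $|U(\Lambda y,\sigma)|\to|\check\psi(y-l(\sigma)e)|$ in $L^{p'}(dy)$ as $\Lambda\to\infty$. The norms are $O(\langle\sigma\rangle^{d+1})$.

Apply (11) to $\sum\pm g_l$ and use Khinchin's inequality. Let $\Lambda\to\infty$, and then let $\check\psi$ tend in $L^{p'}$ to the indicator of a box. We find that (11) holds, uniformly over finite families of affine functions and over $k$, for
$$\Phi(\sigma)^{p'}=\int_{\mathbb R}n_\sigma(y)^{p'/2}dy,\qquad n_\sigma(y)=\#\{l:|y-l(\sigma)|\le2^{-k}\}.$$

We use a variant of Keich's Besicovitch family [K]:
$$l_\beta(\sigma)=\sum_{j=1}^k\beta_j2^{-j}\kappa_j(\sigma),\qquad\kappa_j(\sigma)=1+(3-j/k)\sigma,\qquad\beta\in\{0,1\}^k.$$
Then $\int n_\sigma=2$ for every $\sigma$.

If $|\sigma|\ge1$, the numbers $|\kappa_j|$ decrease in $j$ and are at least $1$. So the points $l_\beta(\sigma)$ are $2^{-k}$-separated, and $\Phi(\sigma)\approx1$.

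If $\sigma\in E:=[-2/5,-1/3]$, there is $j_0\le k/2+1$ with $|\kappa_j|\le(1+|j-j_0|)/k$ for all $j$. The digits $j\ge j_0$ then contribute $O(2^{-j_0}/k)$, so $|\operatorname{supp}n_\sigma|\lesssim1/k$.

Let $k\to\infty$ and use Hölder's inequality. If $p'<2$, then $\Phi\lesssim1$ everywhere and $\Phi\to0$ on $E$. This contradicts (11) with $I=[1,2]$ and $J=E$. If $p'>2$, then $\Phi\to\infty$ on $E$. This contradicts (11) with $I=[-1,1]$ and $J=[1,2]$. ∎

### 5.3. Proof of Theorem 2

Cairo [Ca, Theorem 1.2] proved the following. If $\mathcal E$ is the Fourier extension operator of a compact nonplanar $C^2$ hypersurface, then
$$\int|\mathcal Eg|^2w\Big/\Big(\|g\|_2^2\,\sup_\ell\int_\ell w\Big)$$
is unbounded over $g\in L^2$ and compactly supported $w\ge0$.

Apply this to a piece of the graph of $Q$, dilate parabolically, and mollify. We obtain $g_k\in C_c^\infty$ with $\|g_k\|_2=1$, and $0\le w_k\in C_c^\infty(\mathbb R^d\times(-1,1))$, such that
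$$X_k:=\int|U_k|^2w_k\ge k,\qquad\int w_k(y+\sigma y_1,\sigma)\,d\sigma\le1\quad\text{for all }y,y_1.$$
Choose $R_k$ increasing rapidly, with $R_{k+1}\ge R_k^2$. We require that $\|w_k\|_{C^1}\le\log R_k$ and that $|y|\le\log R_k$ on $\operatorname{supp}w_k$. Define
$$\varphi(\xi)^{-2}=1+\sum_kw_k\big(R_k^{-1/2}(\xi'-R_ke_1),\ \xi_n/R_k\big).$$

The $k$-th term is supported where $|\xi|\approx R_k$. Hence $1\le\varphi^{-2}\lesssim\log(2+|\xi|)$ and $|\nabla\varphi^{-2}|\lesssim\langle\xi\rangle^{-1/2}\log(2+|\xi|)$. So $\varphi$ has type $\rho$ for all $\rho<1/2$. The $k$-th term has integral $O(R_k)$ over every line, and $G(\ell)\le1$. So (S$_s$) holds for all $s>1/2$.

By Lemma 9, take $h_j$ with $|\check h_j(i)|\ge1$ and $|\check h_j|\le1/j$ on $[-1,1]$. Form $f$ from $g_k$ and $h_j$, with $R=R_k$ and $\zeta=Re_1$. Where $|y|+|\sigma|\le R^{1/2}/2$ we have $\mu^{-2}\approx R^{-2s}\langle\sigma\rangle^{-2s}(1+w_k)$. Elsewhere $\check f$ is negligible.

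By (10) and Plancherel's theorem in $y$, we can take $R_k$ so large that, for all $j\le k$ and $|s|\le k$,
$$\|\mu^{-1}\mathcal Bf\|_2^2\ge c_sR^{\frac{n+1}2-2s}X_k,\qquad\|\mu^{-1}\check f\|_2^2\le C_sR^{\frac{n+1}2-2s}\big(j^{-2}X_k+C_{j,s}\big).$$
Given $s$, fix a large $j$ and let $k\to\infty$. Then (9) fails, and therefore so does (D). ∎

## 6. Weighted orthogonality for a convex curve

From now on $n=2$. The quantity $[w]$ is affine invariant. For parallelograms $P\subset P'$, Cauchy–Schwarz gives the doubling property
$$w(P')\le[w]\,(|P'|/|P|)^2\,w(P).$$
Let $b\in C^2[0,1]$ with $1\le b''\le2$. For a dyadic interval $\tau\subset[0,1]$ with centre $c$, put
$$\Pi_\tau=\{|\xi_1-c|\le|\tau|,\ \ |\xi_2-b(c)-b'(c)(\xi_1-c)|\le|\tau|^2\}.$$

**Theorem 10.** *For all $\alpha>0$ and $A_0\ge1$ there is a $C$ with the following property. If $\theta$ runs over the dyadic intervals of length $1/N$, and $f_\theta\in L^2(w)$ has spectrum in $A_0\Pi_\theta$, then*
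$$\int\Big|\sum f_\theta\Big|^2w\le C[w]^CN^\alpha\sum\int|f_\theta|^2w.$$

The proof is an induction on scales with repeated doubling of the scale exponent, as in [BD]. The new point is the following. A loss at every scale forces the waves onto tubes where $w$ is unusually large. Such tubes are almost disjoint. This forces the number of directions through a point to grow impossibly fast.

*Proof.* Call the statement $O(\alpha)$. Cauchy–Schwarz gives $O(1)$. Fix $\alpha_0\in(0,1)$, and a power of two $M$ with $\alpha_0\log_2M>8$. It suffices to show that, for $\alpha_0\le\alpha\le1$,
$$O(\alpha)\ \Longrightarrow\ O\big(\alpha-\alpha_0/(8M)\big).$$

By grouping boundedly many $\theta$, we may assume $N=L^M$, where $L$ is a large power of two. After a shear, $|b'|\le2$. Let $\varepsilon>0$ be small in terms of $\alpha,M,A_0$. We may assume $[w]\le L^\varepsilon$, since otherwise $N\le[w]^{M/\varepsilon}$ and $O(1)$ suffices. Write $X\lessapprox Y$ for $X\le C_\varepsilon L^{C\varepsilon}Y$, where $C$ does not depend on $\varepsilon$.

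**Step 0: discretization.** For each dyadic $\tau$, tile the plane by lattice translates $T$ of
$$\{|x_1+b'(c)x_2|\le\kappa|\tau|^{-1},\ \ |x_2|\le\kappa|\tau|^{-2}\},$$
where $\kappa=\kappa(A_0)$ is small. We call these the *tubes of direction $\tau$*, and denote their centres by $z_T$.

By the sampling theorem, a function $g$ with spectrum in $A_0\Pi_\tau$ equals $\sum g(z_T)\psi_T$. Here $\psi_T$ has spectrum in $2A_0\Pi_\tau$, is bounded, and decays rapidly off $T$. If the spectrum of $g$ lies in any fixed multiple of $\Pi_\tau$, then
$$\sum_T\sup_T|g|^2\,w(T)\lessapprox\int|g|^2w,\qquad\int\Big|\sum c_T\psi_T\Big|^2w\lessapprox\sum|c_T|^2w(T).\tag{12}$$
For the first bound, write $g$ as its convolution with a kernel adapted to $T$, and apply Cauchy–Schwarz with $w$ and $w^{-1}$. The second follows from Cauchy–Schwarz and doubling.

Let $\mathbb T_j$, $0\le j\le M$, be the set of tubes with $|\tau|=L^{-j}$. They have size about $L^j\times L^{2j}$. Give vectors on $\mathbb T_j$ the norm $\|c\|^2=\sum|c(T)|^2w(T)$.

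For $T\in\mathbb T_{j-1}$ and $T'\in\mathbb T_j$ with directions $\tau\supset\tau'$, put $R_j(T,T')=\psi_{T'}(z_T)$. Put $R_j(T,T')=0$ for other pairs. Since $L$ is large, $2A_0\Pi_{\tau'}\subset\Pi_\tau$.

Given a vector $c_M$ on $\mathbb T_M$, let $f_\theta=\sum c_M(T)\psi_T$, summed over tubes of direction $\theta$, and let $f_\tau=\sum_{\theta\subset\tau}f_\theta$. For $j<M$, the vector $c_j=R_{j+1}\cdots R_Mc_M$ consists of the samples $f_\tau(z_T)$. By (12) and the affinely rescaled form of $O(\alpha)$,
$$\|R_j\|^2\lessapprox L^\alpha.$$
It suffices to prove that $\|R_1\cdots R_M\|^2\lessapprox L^{M\alpha-\alpha_0/4}$.

Call $T'$ a *parent* of $T$ if $\tau'\subset\tau$ and $z_T\in L^\varepsilon T'$. Let $R_j'$ keep only the entries corresponding to parents. Rapid decay, doubling and Schur's test give $\|R_j-R'_j\|\lessapprox L^{-1}$.

The product $R_1'\cdots R_M'$ links only tubes within distance $L^{2M+1}$. So we may assume that $\|c_M\|=1$ and that $c_M$ lives on tubes centred in one square of that side. Normalize $w$ to have average $1$ on this square. Only $L^{O(1)}$ tubes are then involved in the truncated products, and each has $w(T)^{\pm1}\le L^{O(1)}$.

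Define $c'_M=c_M$ and $c'_{j-1}=R'_jc'_j$, erasing at every stage the entries smaller than $L^{-C_0}$, where $C_0$ is large. Then
$$\|c_j-c_j'\|^2\lessapprox L^{(M-j)\alpha-1}.\tag{13}$$
It remains to derive a contradiction from
$$\|c_0'\|^2\ge L^{M\alpha-\alpha_0/4}.\tag{14}$$

Let $1\le i\le M/2$. For $T\in\mathbb T_i$, let $T^\lambda$ be $T$ widened by the factor $\lambda$, with the same length. Call $T$ *heavy* if
$$w_T>L^{\alpha/2}w_{T^\lambda}\quad\text{for all dyadic }\lambda\in[L,L^i],$$
and *light* otherwise.

**Step 1: light tubes contribute little.** We claim that
$$\sum_{T\in\mathbb T_i\text{ light}}|c_i(T)|^2w(T)\lessapprox L^{(M-i)\alpha-\alpha/2}.\tag{15}$$
Fix $\lambda$ and $\tau$, with $|\tau|=L^{-i}$. Split $\tau$ into $\lambda$ equal intervals $\sigma$. Group the tubes of direction $\tau$ into boxes $K$ of $\lambda$ tubes lying side by side. Let $\eta_K$ be a band-limited Schwartz function adapted to $K$, with $|\eta_K|\ge1$ on $K$.

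The functions $f_\sigma\eta_K$ have boundedly overlapping spectra. So the unweighted case of (12) gives
$$\sum_{T\subset K}|c_i(T)|^2|T|\lesssim\sum_\sigma\int|f_\sigma\eta_K|^2.$$
Put $\tilde w=\sum_Kw_K|\eta_K|^2$. By doubling, $\tilde w\lessapprox w_K$ on $K$. A box $K$ that meets a tube $S$ of direction $\sigma$ lies in a bounded dilate of $S$. Hence $\tilde w(S)\lessapprox w(S)$, and (12) gives $\int|f_\sigma|^2\tilde w\lessapprox\int|f_\sigma|^2w$.

Now sum over $\tau$. The tubes with $w_T\le L^{\alpha/2}w_{T^\lambda}$ contribute
$$\lessapprox L^{\alpha/2}\sum_\sigma\int|f_\sigma|^2w\lessapprox L^{\alpha/2}(L^{M-i}/\lambda)^\alpha,$$
by $O(\alpha)$. Summing over $\lambda\ge L$ proves (15).

**Step 2: heavy tubes are almost disjoint.** We claim that for every square $B$ of side $L^{2i}$,
$$\sum_{T\in\mathbb T_i\text{ heavy},\ T\cap B\ne\emptyset}w(T)\lessapprox L\,w(B).\tag{16}$$
At a logarithmic cost, restrict to a family $\mathbb H$ of these tubes that share the same $x_2$-interval and have $w_T$ equal up to a factor $2$. Let $\Delta$ be the maximum of
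$$\lambda^{-1}\#\{T'\in\mathbb H:T'\subset T^\lambda\}$$
over $T\in\mathbb H$ and dyadic $\lambda\in[1,CL^i]$.

We use Córdoba's argument [Co]. A tube meeting $T$ at an angle about $\lambda L^{-i}$ lies in $T^{C\lambda}$, and it meets $T$ in area $O(|T|/\lambda)$. Thus $\sum_{T'\in\mathbb H}|T\cap T'|\lessapprox\Delta|T|$.

By Chebyshev's inequality for $w^{-1}$, we have $w\ge w_T/(2[w])$ on at least half of $T$. Apply Cauchy–Schwarz to the sum of the indicators of these halves. For every $\mathbb H'\subset\mathbb H$ we obtain
$$\sum_{T\in\mathbb H'}w(T)\lessapprox\Delta\;w\Big(\bigcup_{T\in\mathbb H'}T\Big).\tag{17}$$

Apply (17) to the $\Delta\lambda$ tubes inside a maximizing $T^\lambda$. This gives $w_T\lessapprox w_{T^\lambda}$. Since $T$ is heavy, it follows that $\lambda<L$. (For $\lambda>L^i$, use doubling.)

Because $b''\ge1$, the slopes of the tubes are $L^{-i}$-separated. So $T^\lambda$ contains $O(\lambda^2)$ tubes, and $\Delta\lesssim L$. Now (17) with $\mathbb H'=\mathbb H$ gives (16).

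**Step 3: pigeonholing.** We assign a *type* to each tube with a nonzero coefficient, starting from level $M$. The type of $T\in\mathbb T_M$ is the dyadic size of $|c'_M(T)|$.

For $T\in\mathbb T_{j-1}$, group the terms of $(R_j'c'_j)(T)$ according to the type of the parent. Designate a type whose group has the largest sum in absolute value. The type of $T$ consists of three data:

* the designated parent type;
* the dyadic size of the number of parents of that type;
* the dyadic size of $|c'_{j-1}(T)|$.

There are $(\log L)^{O(1)}$ types in all.

Let $\mathbb S_0\subset\mathbb T_0$ be the type that contributes most to $\|c'_0\|^2$. Let $\mathbb S_j$ consist of all parents, of the designated type, of members of $\mathbb S_{j-1}$. Then $|c'_j|\approx a_j$ on $\mathbb S_j$ for some number $a_j$. Every $T\in\mathbb S_{j-1}$ has about the same number $n_j\ge1$ of parents in $\mathbb S_j$, and
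$$|R'_j(1_{\mathbb S_j}c'_j)(T)|\gtrapprox a_{j-1}.$$
Put $V_j=\sum_{T\in\mathbb S_j}w(T)$ and $E_j=a_j^2V_j$. The last display gives
$$a_{j-1}\lessapprox n_ja_j,\qquad E_{j-1}\lessapprox L^\alpha E_j.\tag{18}$$
Since $E_M\lesssim1$, (14) and (18) imply
$$L^{(M-j)\alpha-\alpha_0/4}\lessapprox E_j\lessapprox L^{(M-j)\alpha}\qquad(0\le j\le M).\tag{19}$$
Compare this with (13) and (15). For $1\le i\le M/2$, heavy tubes carry at least half of $V_i$.

**Step 4: counting directions.** Put $D_j=n_1\cdots n_j$. A tube has $\lessapprox1$ parents of each direction. Hence $n_j\lessapprox L$, and every $T_0\in\mathbb S_0$ has ancestors in $\mathbb S_j$ of $\gtrapprox D_j$ distinct directions. By induction, each ancestor $T$ satisfies $z_{T_0}\in2L^\varepsilon T$.

Let $\mathcal Q$ be the set of lattice squares of side $L^{2i}$ that contain a point $z_{T_0}$ with $T_0\in\mathbb S_0$. This side is comparable to the *length* of the tubes of $\mathbb S_i$, and to the *width* of the tubes of $\mathbb S_{2i}$.

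Each tube of $\mathbb S_i$ lies in $CL^\varepsilon B$ for some $B\in\mathcal Q$. Each $B\in\mathcal Q$ lies in $CL^\varepsilon T$ for $\gtrapprox D_{2i}$ tubes $T\in\mathbb S_{2i}$. By (16) and doubling,
$$V_i\lessapprox L\sum_{B\in\mathcal Q}w(B)\lessapprox L\,V_{2i}/D_{2i}.$$
Together with (18) and (19), this gives
$$L^{i\alpha-\alpha_0/4}\lessapprox\frac{E_i}{E_{2i}}\lessapprox\Big(\frac{D_{2i}}{D_i}\Big)^2\frac L{D_{2i}}=L\,\frac{D_{2i}}{D_i^2}.$$
Write $D_i=L^{id_i}$. For small $\varepsilon$ and large $L$ we get
$$d_{2i}-d_i\ge\alpha/2-1/i.$$
Summing over $i=1,2,4,\dots,M/2$ gives $d_M-d_1\ge\frac\alpha2\log_2M-2>2$. But $d_1\ge0$ and $d_M\le2$. This is the required contradiction. ∎

## 7. Proofs of Theorems 4 and 5

**Proposition 11.** *Let $b,c\in C_c^\infty(\mathbb R)$ with $b$ real, and let $\varepsilon>0$. For $h\in\mathcal S(\mathbb R)$ and $\Lambda\ge1$, the Fourier multiplier $c(\xi_1)h(\Lambda(\xi_2-b(\xi_1)))$ has norm at most $C[w]^C\Lambda^\varepsilon\|h\|_*$ on $L^2(w)$. Here $\|\cdot\|_*$ is a fixed Schwartz seminorm.*

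*Proof.* In this proof, $\lesssim$ allows factors $C[w]^C$. Half-plane multipliers have norm $\lesssim1$, by the weighted bound for the Hilbert transform [P] applied on parallel lines. So we may replace $c$ by the indicator of an interval. By a partition of unity and modulation, we may assume $\operatorname{supp}h\subset[-1,1]$. Let $T_I$ be the part of the operator with $\xi_1\in I$.

*Flat intervals.* Suppose $\Lambda|I|^2\sup_I|b''|=O(1)$. After an affine change, the symbol of $T_I$ is $1_{[0,1]}(\xi_1)h(\xi_2-\tilde b(\xi_1))$, with $\tilde b$ and $\tilde b'$ bounded. This is an integral of indicators of rectangles against a bounded measure. Hence $\|T_I\|\lesssim1$.

*Curved intervals.* Suppose $\kappa\le|b''|\le2\kappa$ on $I$ and $\Lambda\kappa|I|^2\ge1$. Split $I$ into $N\approx(\Lambda\kappa)^{1/2}|I|$ flat intervals $\theta$, with $N$ dyadic. After an affine change, Theorem 10 for $w^{-1}$ gives
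$$\Big\|\sum T_\theta^*g_\theta\Big\|^2_{L^2(w^{-1})}\lesssim N^\varepsilon\sum\|g_\theta\|^2_{L^2(w^{-1})}.$$
By duality, $\sum\|T_\theta f\|^2_{L^2(w)}\lesssim N^\varepsilon\|f\|_{L^2(w)}^2$. Theorem 10 for $w$ then gives $\|T_I\|\lesssim N^\varepsilon$.

*General case.* Cut the interval into pieces of length $\Lambda^{-\varepsilon}$. On each piece, $b''$ is within $O(1/\Lambda)$ of a polynomial of degree $O(1/\varepsilon)$. The level sets of this polynomial cut the piece into $O(\log2\Lambda)$ intervals of the two kinds above. Sum the bounds and rename $\varepsilon$. ∎

### Proof of Theorem 4

By a partition of unity, $S^\delta=\sum_\Lambda\Lambda^{-\delta}T_\Lambda$. Each $T_\Lambda$ is a sum of boundedly many rotated multipliers from Proposition 11, composed with fixed smooth compactly supported multipliers. Hence
$$\|T_\Lambda\|^2_{L^2(w)}\le C[w]^C\Lambda^{\delta/2}.$$
This proves (a).

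For (b), note that $T_\Lambda f$ has bounded spectrum. So we may replace $u$ by $u_1=u*\langle x\rangle^{-3}\lesssim\mathfrak Mu$. Tile the plane by squares $B$ of side $\Lambda^2$. The kernel of $T_\Lambda$ is $O(\langle x\rangle^{-3})$ for $|x|\ge\Lambda^2$. Therefore the terms $1_BT_\Lambda(f1_{(3B)^c})$ contribute $O(\int|f|^2\mathfrak Mu_1)$ in total.

For $1_BT_\Lambda(f1_{3B})$ we use Rubio de Francia's iteration. Put
$$w=\sum_{j\ge0}(2\Lambda^\eta)^{-j}\,\mathfrak M^j(u_11_B).$$
Then $w\ge u_11_B$ and $\mathfrak Mw\le2\Lambda^\eta w$, so $[w]\lesssim\Lambda^\eta$. Also $\sup_Bu_1\lesssim\Lambda^6\inf_{3B}u_1$. Hence $w\lesssim\mathfrak M^ku_1$ on $3B$ as soon as $k\ge6/\eta$.

Choose $\eta$ with $C\eta\le\delta/2$, and sum over $B$. This gives
$$\int|T_\Lambda f|^2u\lesssim\Lambda^\delta\int|f|^2\mathfrak M^{k+1}u.$$
Summing over $\Lambda$ by the triangle inequality proves (b). ∎

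### Proof of Theorem 5

By Proposition 6 it suffices to bound (3). Exchange the roles of $x$ and $\xi$ in Proposition 11. It then says that $c(x_1)h(\Lambda(t+y))$ is a pointwise multiplier on $H^{0,\varphi}$, of norm $\lesssim\Lambda^\varepsilon\|h\|_*$ uniformly in $y\in\mathbb R$.

Take $h\in\mathcal S$ equal to $e^{i\zeta t}$ for $t\ge0$, and put $u_\lambda=c\,h(\lambda t)a_\lambda(D')\gamma v$. Let $\kappa_\lambda$ be the kernel of $a_\lambda(D')$. Then $a_\lambda(D')\gamma v=\gamma(p(x_1,D)v)$, where
$$p(x_1,\xi)=\int\kappa_\lambda(y)\,e^{-iy\xi_1+i\xi_2(b(x_1-y)-b(x_1))}dy.$$
We have $|\partial_{x_1}^jp|\lesssim\langle\xi/\lambda\rangle^j$. For $\langle\xi\rangle\ll\lambda$ these derivatives are $O(\lambda^{-\infty})$, by nonstationary phase. So only the pieces $v_\Lambda$ with $\Lambda\gtrsim\lambda$ matter.

For such a piece, put $v'=c_1(x_1)p(x_1,D)v_\Lambda$, where the cutoff $c_1$ equals $1$ on the support of $c$. Fourier inversion in $x_1$, as in (F1), gives $\|v'\|_0\lesssim(\Lambda/\lambda)^{N_1}\|v_\Lambda\|_0$, with $N_1$ depending only on $\varphi$.

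The spectrum of $v'$ lies in $\{|\xi_2|\le2\Lambda\}$. Take $k\in\mathcal S$ with $\hat k=1$ on $[-2,2]$. Then
$$h(\lambda t)\,\gamma v'(x_1)=\Lambda\int h(\lambda t)\,k(\Lambda(t+y))\,v'(x+ye_2)\,dy.$$
Here $h(\lambda t)k(\Lambda(t+y))=h_y(\Lambda(t+y))$, with $\|h_y\|_*\lesssim\langle\lambda y\rangle^{-2}$. So this piece of $u_\lambda$ has norm $\lesssim\Lambda^\varepsilon(\Lambda/\lambda)^{N_1+1}\|v_\Lambda\|_0$ in $H^{0,\varphi}$. Summing over $\Lambda$, for $s>N_1+2$ and $\varepsilon<1$, gives the case $j=0$ of
$$\|u_\lambda\|_j\lesssim\lambda^{j+\varepsilon-s}\|v\|_s.\tag{20}$$

A derivative of $u_\lambda$ is $\lambda$ times a sum of terms of the same form. This gives (20) for integers $j>0$. For $j<0$ and large $\lambda$, write $a_\lambda(\eta)=(\eta/\lambda)\tilde a_\lambda(\eta)$. Since $X=\partial_1+b'\partial_2$ annihilates $t$, we get $u_\lambda=\lambda^{-1}(Xu_\lambda'+u_\lambda'')$, with $u'_\lambda$ and $u''_\lambda$ of the same form. Iterating gives (20) for negative integers, and Hölder's inequality gives it for all real $j$.

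Hence $\|\sum\lambda^ru_\lambda\|_{s-r-2\varepsilon}\lesssim\|v\|_s$. This is (L) with $2\varepsilon$ in place of $\varepsilon$. ∎

## References

- [ADN] S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, *Comm. Pure Appl. Math.* 12 (1959).
- [An] K. F. Andersen, Weighted inequalities for the disc multiplier, *Proc. Amer. Math. Soc.* 83 (1981).
- [AK] A. Anop, T. Kasirenko, Elliptic boundary-value problems in Hörmander spaces, *Methods Funct. Anal. Topology* 22 (2016).
- [AM] A. Anop, A. Murach, Elliptic boundary-value problems in some distribution spaces of generalized smoothness, arXiv:2503.20747.
- [BBL] C. Benea, F. Bernicot, T. Luque, Sparse bilinear forms for Bochner Riesz multipliers and applications, arXiv:1605.06401.
- [BD] J. Bourgain, C. Demeter, The proof of the $l^2$ decoupling conjecture, *Ann. of Math.* 182 (2015).
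- [Ca] H. Cairo, A counterexample to the Mizohata–Takeuchi conjecture, arXiv:2502.06137.
- [C+] H. Cairo, I. Gottlieb Fenves, V. Kovač, I. Oliveira, D. Zakharov, R. Zhang, Power loss for the local Mizohata–Takeuchi estimate on smooth hypersurfaces, arXiv:2611.22465.
- [CRS] A. Carbery, E. Romera, F. Soria, Radial weights and mixed norm inequalities for the disc multiplier, *J. Funct. Anal.* 109 (1992).
- [CS] A. Carbery, A. Seeger, Weighted inequalities for Bochner–Riesz means in the plane, *Q. J. Math.* 51 (2000).
- [Co] A. Córdoba, The Kakeya maximal function and the spherical summation multipliers, *Amer. J. Math.* 99 (1977).
- [CF] A. Córdoba, C. Fefferman, Wave packets and Fourier integral operators, *Comm. Partial Differential Equations* 3 (1978).
- [DMOS] J. Duoandikoetxea, A. Moyua, O. Oruetxebarria, E. Seijo, Radial $A_p$ weights with applications to the disc multiplier and the Bochner–Riesz operators, *Indiana Univ. Math. J.* 57 (2008).
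- [F] C. Fefferman, The multiplier problem for the ball, *Ann. of Math.* 94 (1971).
- [HWZ] J. Hao, R. Wang, R. Zhang, Global Mizohata–Takeuchi for indicator weights of bounded complexity in $\mathbb R^2$, arXiv:2610.27659.
- [H] L. Hörmander, *Linear Partial Differential Operators*, Springer, 1963.
- [K] U. Keich, On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\mathbb R^2$, *Bull. London Math. Soc.* 31 (1999).
- [MM] V. A. Mikhailets, A. A. Murach, *Hörmander Spaces, Interpolation, and Elliptic Problems*, De Gruyter, 2014.
- [MMC] V. A. Mikhailets, A. A. Murach, I. S. Chepurukhina, Elliptic operators and boundary problems in spaces of generalized smoothness, arXiv:2408.07610.
- [P] S. Petermichl, The sharp bound for the Hilbert transform on weighted Lebesgue spaces in terms of the classical $A_p$ characteristic, *Amer. J. Math.* 129 (2007).
- [St] E. M. Stein, Some problems in harmonic analysis, *Proc. Sympos. Pure Math.* 35, Part 1 (1979).
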